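\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\wB}{\widetilde{B}}
\newcommand{\wX}{\widetilde{X}}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Splitting braid groups of normalizers]{Splitting the braid groups of normalizers of reflection subgroups}
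\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $W_0$ be a reflection subgroup of a Coxeter group $W$. Gobet, Henderson and Marin decomposed the braid group of the normalizer $N_W(W_0)$ as a semidirect product of the Artin group of $W_0$ and $N_W(W_0)/W_0$, under an assumption which they verified in finite and affine type. We prove this decomposition for all Coxeter groups and all reflection subgroups. We then solve the same splitting problem for all finite complex reflection groups: a splitting exists if and only if $N_W(W_0)/W_0$ fixes a regular orbit of $W_0$, and it is then unique up to conjugacy. The condition is equivalent to an equality of two dimensions from invariant theory, and we make it explicit for the groups $G(m,e,n)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $W$ be either a Coxeter group or a finite complex reflection group. Let $W_0$ be a subgroup generated by reflections, and put $N_0=N_W(W_0)$. The extension
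\begin{equation}\label{eq:W}
1\to W_0\to N_0\to N_0/W_0\to 1
\end{equation}
has a distinguished splitting in the Coxeter case, given by Howlett's complement $U_0$~\cite{How}. In the complex case it splits for parabolic $W_0$, by work of Muraleedaran and Taylor~\cite{MT}, but not for every $W_0$.

To define a Hecke algebra for $N_0$, Marin~\cite{Mar} introduced a subquotient $\wB_0$ of the braid group of $W$. For finite $W$ it contains the braid group $B_0$ of $W_0$, and there is an extension
\begin{equation}\label{eq:B}
1\to B_0\to \wB_0\to N_0/W_0\to 1
\end{equation}
which maps onto~\eqref{eq:W}. Gobet, Henderson and Marin~\cite{GHM} asked when~\eqref{eq:B} splits, and when a given splitting of~\eqref{eq:W} can be lifted.

Their main result~\cite[Theorem 3.13]{GHM} is that Howlett's complement lifts when $W$ is a Coxeter group, provided that a certain homomorphism $\widetilde\psi$ from $B_0$ to the kernel of $\wB_0\to N_0/W_0$ is bijective. They proved bijectivity for finite and affine $W$, and injectivity for parabolic subgroups in finite rank, leaving the general case open. For complex groups they obtained a splitting for $G(m,1,k)<G(m,1,n)$, and they found an obstruction coming from the centre of $W$. Later Gobet and Marin~\cite{GM} obtained splittings of the Hecke algebra for parabolic $W_0$, under conditions on the parameters. These do not come from splittings of~\eqref{eq:B} in general.

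In Section~\ref{sec:cox} we show that $\widetilde\psi$ is always bijective. Thus $\wB_0\cong B_0\rtimes U_0$ for every reflection subgroup of every Coxeter group, of finite or infinite rank; see Theorem~\ref{thm:cox}. The inverse of $\widetilde\psi$ is modelled on the retraction of an Artin group onto a standard parabolic subgroup, due to Godelle and Paris~\cite{GP} and developed in~\cite{CP,BP,DGM}.

Sections~\ref{sec:fix} and~\ref{sec:crit} answer both questions for every reflection subgroup of every finite complex reflection group. Let $X^0$ be the complement of the reflecting hyperplanes of $W_0$. We show in Theorem~\ref{thm:main} that~\eqref{eq:B} splits exactly when $N_0/W_0$ has a fixed point on $X^0/W_0$, that a complement of $W_0$ lifts exactly when it fixes a vector of $X^0$, and that all splittings are conjugate under $B_0$. Existence can be tested on one element of $N_0/W_0$ at a time, or by comparing two dimensions. The proof uses the work of Bessis~\cite{Bes} and Garnier~\cite{Gar} on roots of the full twist, which treats the case where $N_0$ is generated by $W_0$ and scalars. It depends on the Shephard--Todd classification. Combined with the retraction of Section~\ref{sec:cox}, it also determines the finite subgroups of $N_0$ which lift when $W$ is an infinite Coxeter group; see Theorem~\ref{thm:finite}.

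In Section~\ref{sec:ex} we turn the criterion into divisibility conditions for all reflection subgroups of $G(m,e,n)$. We also list the irreducible finite groups for which~\eqref{eq:B} splits for every $W_0$: they are the real groups, the cyclic groups of prime order, and $G_{24}$.

\section{Definitions and preliminaries}\label{sec:def}

This section fixes the notation for the two settings. It agrees as far as possible with that of~\cite{GHM}.

\subsection{Coxeter groups}

Let $(W,S)$ be a Coxeter system, with $S$ of any cardinality, and let $T$ be its set of reflections. Put $N(w)=\{t\in T;\ \ell(tw)<\ell(w)\}$. If $w=s_1\cdots s_k$ is reduced, then $N(w)$ consists of the $k$ distinct reflections $s_1\cdots s_i\cdots s_1$. With $+$ denoting symmetric difference, we have
\begin{equation}\label{eq:cocycle}
N(xy)=N(x)+xN(y)x^{-1}.
\end{equation}

Let $W_0$ be a reflection subgroup. We use two results of Dyer~\cite[Theorem 3.3, Corollary 3.4]{Dye}. First, $W_0$ is a Coxeter group on $S_0=\{t\in T;\ N(t)\cap W_0=\{t\}\}$, with length function $\ell_0(w)=|N(w)\cap W_0|$. Second, if
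\[
Y=\{y\in W;\ N(y)\cap W_0=\emptyset\},
\]
then each $w\in W$ is uniquely of the form $\rho(w)y$ with $\rho(w)\in W_0$ and $y\in Y$. By~\eqref{eq:cocycle},
\begin{equation}\label{eq:length}
\ell_0(\rho(w))=|N(w)\cap W_0|.
\end{equation}
The set $U_0=N_0\cap Y$ is a subgroup which normalizes $S_0$, and $N_0=W_0\rtimes U_0$; see~\cite{How} and~\cite[Lemma 3.3]{GHM}.

Let $\pi:B\to W$ and $\pi_0:B_0\to W_0$ be the projections from the Artin groups of $(W,S)$ and $(W_0,S_0)$. Lifting reduced expressions gives set-theoretic sections, which we write $w\mapsto\ul w\in B$ and $w\mapsto\lambda(w)\in B_0$. Let $K_0$ be the subgroup of $B$ generated by the elements $\beta\ul s^2\beta^{-1}$, for $\beta\in B$ and $s\in S$ such that $\pi(\beta)s\pi(\beta)^{-1}\notin W_0$. It is normal in $\pi^{-1}(N_0)$, and by definition
\begin{equation}\label{eq:def}
\wB_0=\pi^{-1}(N_0)/K_0 .
\end{equation}

\subsection{Complex reflection groups}\label{ss:complex}

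Let $R<\GL(V)$ be a finite complex reflection group. We write $X_R$ for the complement of its reflecting hyperplanes. By Steinberg's theorem this is the set of vectors with trivial stabilizer in $R$. Let $\kappa:\wX_R\to X_R$ be the universal cover, let $\Nn(R)$ be the normalizer of $R$ in $\GL(V)$, and let $\widetilde\Nn(R)$ be the group of all lifts to $\wX_R$ of elements of $\Nn(R)$. The lifts of elements of $R$ form the braid group $B(R)=\pi_1(X_R/R)$, which acts freely on $\wX_R$.

Now let $W_0$ be a reflection subgroup of a finite complex reflection group $W<\GL(V)$. Put $X=X_W$, $X^0=X_{W_0}$, $\wX^0=\wX_{W_0}$, $B=B(W)$ and $B_0=B(W_0)$. Here $\wB_0$ is again defined by~\eqref{eq:def}, with $K_0$ the kernel of the surjection $\pi_1(X)\to\pi_1(X^0)$. For finite Coxeter groups the two constructions agree~\cite[Section 3.4]{GHM}.

\begin{lemma}\label{lem:deck}
The group $\wB_0$ is isomorphic to the preimage of $N_0$ in $\widetilde\Nn(W_0)$, compatibly with the projections to $N_0$.
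\end{lemma}

\begin{proof}
The dense open subset $\kappa^{-1}(X)$ of $\wX^0$ is the connected cover of $X/N_0$ corresponding to the normal subgroup $K_0$ of $\pi_1(X/N_0)=\pi^{-1}(N_0)$. Its deck group is therefore $\wB_0$. The lifts of elements of $N_0$ restrict faithfully to deck transformations. They act transitively on each fibre, so they give the whole deck group.
\end{proof}

In either setting, we say that a subgroup $U\le N_0$ \emph{lifts} if some subgroup of $\wB_0$ projects isomorphically onto $U$.

\section{Reflection subgroups of arbitrary Coxeter groups}\label{sec:cox}

Throughout this section $(W,S)$ is any Coxeter system and $W_0$ is any reflection subgroup. We identify $\pi^{-1}(W_0)/K_0$ with $B_0$, and deduce the splitting.

\subsection{Products of positive lifts}

For $x,y\in N_0$ the next statement is~\cite[Proposition 3.10]{GHM}. We need it outside the normalizer as well.

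\begin{lemma}\label{lem:prod}
If $x,y\in W$ satisfy $N(x)\cap xN(y)x^{-1}\cap W_0=\emptyset$, then $K_0\,\ul x\,\ul y=K_0\,\ul{xy}$.
\end{lemma}

\begin{proof}
Let $y=s_1\cdots s_k$ be reduced, and put $x_i=xs_1\cdots s_i$ and $t_i=x_is_ix_i^{-1}$. The $t_i$ are the distinct elements of $xN(y)x^{-1}$. It is enough to show that $\ul{x_{i-1}}\;\ul{s_i}\in K_0\,\ul{x_i}$ for each $i$. This is clear if $\ell(x_i)>\ell(x_{i-1})$. Otherwise $t_i$ belongs to $N(x_{i-1})=N(x)+\{t_1,\dots,t_{i-1}\}$, hence to $N(x)$, and so $t_i\notin W_0$. Then
\[
\ul{x_{i-1}}\;\ul{s_i}=\bigl(\ul{x_i}\;\ul{s_i}^2\,\ul{x_i}^{-1}\bigr)\,\ul{x_i}\in K_0\,\ul{x_i}.\qedhere
\]
\end{proof}

For $w\in N_0$ put $\psi(w)=\ul wK_0\in\wB_0$. By the lemma,
\begin{equation}\label{eq:psi}
\psi(x)\psi(y)=\psi(xy)\quad\text{if $x,y\in N_0$ and one of them lies in $U_0$.}
\end{equation}
The same equality holds for $x,y\in W_0$ with $\ell_0(xy)=\ell_0(x)+\ell_0(y)$. As in~\cite[Corollary 3.11]{GHM}, there is therefore a homomorphism
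\[
\widetilde\psi:B_0\to\pi^{-1}(W_0)/K_0,\qquad \widetilde\psi(\lambda(w))=\psi(w)\quad(w\in W_0).
\]

Let $y\in Y$ and $s\in S$. Since $N(ys)=N(y)+\{ysy^{-1}\}$, exactly one of the following holds:
\begin{enumerate}
\item[(a)] $ysy^{-1}\notin W_0$, and $ys\in Y$;
\item[(b)] $t=ysy^{-1}\in W_0$, and $ys=ty$. In this case $t\in S_0$, because $\ell_0(t)=1$ by~\eqref{eq:length}.
\end{enumerate}
We put $y*s=ys$ in case (a) and $y*s=y$ in case (b). For fixed $s$, the map $y\mapsto y*s$ is an involution of $Y$.

\begin{proposition}\label{prop:onto}
The homomorphism $\widetilde\psi$ is surjective.
\end{proposition}

\begin{proof}
Let $H\le\pi^{-1}(W_0)$ be generated by $K_0$ and the elements $\ul t$ for $t\in S_0$. Take $y\in Y$ and $s\in S$. As $N(y)$ does not meet $W_0$, Lemma~\ref{lem:prod} gives $K_0\,\ul y\,\ul s=K_0\,\ul{ys}$. In case (b), the set $tN(y)t$ does not meet $W_0$ either, so the lemma also gives $K_0\,\ul{ys}=K_0\,\ul{ty}=K_0\,\ul t\,\ul y$. In both cases
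\[
H\,\ul y\,\ul s=H\,\ul{y*s}.
\]
Thus each generator of $B$ permutes the cosets $H\ul y$ for $y\in Y$, and these cosets cover $B$. Since $\pi(H\ul y)\subseteq W_0y$, we get $H=\pi^{-1}(W_0)$.
\end{proof}

\subsection{A retraction}

For standard parabolic $W_0$, the following map is a restriction of the retraction studied in~\cite{GP,CP,BP,DGM}.

\begin{proposition}\label{prop:retr}
There is a homomorphism $\varphi:\pi^{-1}(W_0)\to B_0$ with $\pi_0\circ\varphi=\pi$ and the following properties.
\begin{enumerate}
\item For $w\in W_0$ we have $\varphi(\ul w)=\lambda(w)$.
\item Let $\beta\in B$, $s\in S$ and $t=\pi(\beta)s\pi(\beta)^{-1}$. If $t\notin W_0$, then $\varphi(\beta\ul s^2\beta^{-1})=1$. If $t\in W_0$, then $\varphi(\beta\ul s^2\beta^{-1})=b\tau^2b^{-1}$ for some $b\in B_0$ and $\tau\in\lambda(S_0)$ with $\pi_0(b\tau b^{-1})=t$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $s\in S$ define a permutation of $B_0\times Y$ by
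\[
(b,y)\cdot\ul s=
\begin{cases}
(b,\,ys)&\text{in case (a)},\\
(b\,\lambda(ysy^{-1}),\,y)&\text{in case (b)}.
\end{cases}
\]
It commutes with left multiplication by $B_0$, and it multiplies $\pi_0(b)y$ on the right by $s$.

Let $w=s_1\cdots s_k$ be reduced, and apply $\ul{s_1},\dots,\ul{s_k}$ in turn to $(b,y)$. The result has the form $(b\lambda(t_1)\cdots\lambda(t_j),y')$, where $t_1,\dots,t_j\in S_0$ and $yw=t_1\cdots t_jy'$. Just before the $i$th step, the second coordinate lies in $W_0ys_1\cdots s_{i-1}$. So this step falls under case (b) exactly when $ys_1\cdots s_i\cdots s_1y^{-1}\in W_0$. By~\eqref{eq:cocycle} and~\eqref{eq:length},
\[
j=|yN(w)y^{-1}\cap W_0|=|N(yw)\cap W_0|=\ell_0(\rho(yw)).
\]
Hence $t_1\cdots t_j$ is a reduced expression of $\rho(yw)$, and the result is
\begin{equation}\label{eq:action}
\bigl(b\,\lambda(\rho(yw)),\ \rho(yw)^{-1}yw\bigr).
\end{equation}
This does not depend on the reduced expression of $w$. In particular the braid relations hold, and we have a right action of $B$ on $B_0\times Y$.

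For $\beta\in\pi^{-1}(W_0)$ we can write $(1,1)\cdot\beta=(\varphi(\beta),1)$, with $\pi_0(\varphi(\beta))=\pi(\beta)$. The map $\varphi$ is a homomorphism because the actions of $B_0$ and $B$ commute. Property (1) is a case of~\eqref{eq:action}. For (2), write $(1,1)\cdot\beta=(b,y)$, so that $t=\pi_0(b)\,ysy^{-1}\,\pi_0(b)^{-1}$. If $t\notin W_0$, then $\ul s^2$ fixes $(b,y)$. If $t\in W_0$, then $\ul s^2$ sends $(b,y)$ to $(b\tau^2,y)$ with $\tau=\lambda(ysy^{-1})$, and $\beta^{-1}$ sends this to $(b\tau^2b^{-1},1)$.
\end{proof}

\subsection{The splitting and the Hecke algebra}

We can now remove the assumption from~\cite[Theorem 3.13]{GHM}.

\begin{theorem}\label{thm:cox}
Let $W$ be any Coxeter group and $W_0$ any reflection subgroup. Then $\widetilde\psi:B_0\to\pi^{-1}(W_0)/K_0$ is an isomorphism. The resulting exact sequence~\eqref{eq:B} is split by $\psi:U_0\to\wB_0$, so that
\[
\wB_0=B_0\rtimes\psi(U_0),\qquad \psi(u)\lambda(t)\psi(u)^{-1}=\lambda(utu^{-1})\quad(u\in U_0,\ t\in S_0).
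\]
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:retr}, the map $\varphi$ is trivial on $K_0$ and induces a left inverse of $\widetilde\psi$. Together with Proposition~\ref{prop:onto}, this proves that $\widetilde\psi$ is bijective. The other assertions follow from~\eqref{eq:psi}.
\end{proof}

\begin{example}
Let $W$ be the free product of three groups $\langle s_i\rangle$ of order $2$, and let $W_0$ be the normal closure of $s_1$. Then $U_0=\langle s_2,s_3\rangle$, and $S_0=\{us_1u^{-1};\ u\in U_0\}$ is infinite. The theorem decomposes $\wB_0=\Z*\Z/2*\Z/2$ as a semidirect product of a free group of infinite rank and an infinite dihedral group.
\end{example}

Let $\Bbbk$ be a commutative ring. For $t\in S_0$ choose $a_t\in\Bbbk$ and $b_t\in\Bbbk^\times$, depending only on the $N_0$-conjugacy class of $t$. Let $H_0$ and $\widetilde H_0$ be the quotients of $\Bbbk B_0$ and $\Bbbk\wB_0$ by the relations $\lambda(t)^2=a_t\lambda(t)+b_t$. For finite $W$, the next statement is~\cite[Theorem 3.19]{GHM}.

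\begin{corollary}
We have $\widetilde H_0\cong H_0\rtimes U_0$, and the images $T_w$ of the elements $\psi(w)$, for $w\in N_0$, form a $\Bbbk$-basis of $\widetilde H_0$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:cox}, $\Bbbk\wB_0=\Bbbk B_0\rtimes U_0$ and the ideal defining $H_0$ is stable under $U_0$. This gives the isomorphism. The $T_w$ with $w\in W_0$ form the usual basis of $H_0$, and $T_wT_u=T_{wu}$ for $u\in U_0$ by~\eqref{eq:psi}.
\end{proof}

\section{Fixed points of groups normalizing a reflection group}\label{sec:fix}

In this section $R<\GL(V)$ is a finite complex reflection group. We study the fixed points of finite groups, first on $X_R$ and $X_R/R$, and then on $\wX_R$.

\subsection{Regular vectors}

We refer to~\cite{LT} for the invariant theory of $R$. The ring $\C[V]^R$ is a polynomial ring, and the module $\Dd=(\C[V]\otimes V)^R$ of invariant polynomial vector fields is free over it, of rank $\dim V$. Let $\mathfrak m$ be the ideal of invariants vanishing at $0$, and put
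\[
M=M(R)=(\mathfrak m/\mathfrak m^2)^*,\qquad D=D(R)=\Dd/\mathfrak m\Dd .
\]
These are representations of $\Nn(R)/R$ of dimension $\dim V$. Given a finite subgroup of $\Nn(R)$, we choose graded complements to $\mathfrak m^2$ in $\mathfrak m$ and to $\mathfrak m\Dd$ in $\Dd$ which are stable under it. They give equivariant identifications
\[
V/R=M,\qquad \Dd=\C[V]^R\otimes D.
\]
The quotient map $f:V\to M$ is finite, and it is a local isomorphism on $X_R$. For $v\in V$ we write $R_v$ for its stabilizer, and $[V,R_v]$ for the $R_v$-stable complement of $V^{R_v}$. The differential at $v$ of any $R$-invariant polynomial vanishes on $[V,R_v]$.

For cyclic groups, the next two statements belong to the theory of regular elements. The first goes back to Springer, Lehrer and Denef--Loeser, and the second to Lehrer--Springer and Lehrer--Michel; see~\cite[Theorem 1.9]{Bes}, and~\cite{BLM} for cosets. We give proofs for arbitrary finite groups.

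\begin{lemma}\label{lem:springer}
Let $U<\Nn(R)$ be a finite group such that $E=V^U$ meets $X_R$. Then $R'=C_R(U)$ acts faithfully on $E$ as a reflection group, and $X_{R'}=E\cap X_R$.
\end{lemma}

\begin{proof}
The group $R'$ acts freely on $E\cap X_R$, hence faithfully on $E$. Let $v\in E\cap X_R$. Then $df_v$ is an isomorphism of $U$-modules, so $\dim E=\dim M^U$. As $f$ is finite, $f(E)=M^U$. Suppose that $r\in R$ and $rv\in E$. For $u\in U$, the element $r^{-1}uru^{-1}$ of $R$ fixes $v$ and so is trivial. Thus $r\in R'$. It follows that $E/R'\to M^U$ is finite and birational. It is an isomorphism because $M^U$ is normal. By the Chevalley--Shephard--Todd theorem, $R'$ is a reflection group on $E$.

It remains to show that $X_{R'}\subseteq X_R$. If $v\in X_{R'}$, then $E\to E/R'=M^U$ is a local isomorphism at $v$. So $df_v$ is injective on $E$, and $E\cap[V,R_v]=0$. Now $U$ normalizes $R_v$, so it preserves the decomposition $V=V^{R_v}\oplus[V,R_v]$. Hence $E\subseteq V^{R_v}$. Since $E$ meets $X_R$, we get $R_v=1$.
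\end{proof}

\begin{proposition}\label{prop:numerical}
Let $G$ be a finite group with $R\le G\le\Nn(R)$, and put $\Gamma=G/R$. The following conditions are equivalent:
\begin{enumerate}
\item $\Gamma$ has a fixed point on $X_R/R$;
\item each element of $\Gamma$ has a fixed point on $X_R/R$;
\item $M$ and $D$ are isomorphic $\Gamma$-modules;
\item $\dim M^\Gamma=\dim D^\Gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
Clearly (1) implies (2), and (3) implies (4). Assume (2). Each $\gamma\in\Gamma$ then has a representative $g\in G$ fixing some $v\in X_R$. The map $df_v:V\to M$ is a $g$-equivariant isomorphism. Evaluation at $v$ maps $\Dd$ onto $V$, as one sees by interpolating on the free orbit $Rv$ and averaging. So it restricts to a $g$-equivariant isomorphism $D\to V$. Thus $\gamma$ has the same trace on $M$ and on $D$, which proves (3).

Assume that (1) fails. We show that $\dim D^\Gamma>\dim M^\Gamma$. The set $f^{-1}(M^\Gamma)$ is the union of the spaces $V^H$, for the subgroups $H\le G$ with $HR=G$. One of these spaces, say $E$, has dimension $\dim M^\Gamma$. Choose $v\in E$ generic, so that $G_v$ fixes $E$ pointwise. Since (1) fails, $R_v\neq1$. The projection $\eta$ onto $[V,R_v]$ along $V^{R_v}$ is therefore nonzero. It commutes with $G_v$, and $\eta(v)=0$. Define
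\[
\Phi:\Dd\to V\oplus\C,\qquad \Phi(\theta)=\bigl(\theta(v),\ \tr(d\theta_v\circ\eta)\bigr).
\]
For $a\in\C[V]^R$ we have $da_v\circ\eta=0$, and hence $\Phi(a\theta)=a(v)\Phi(\theta)$. So $\Phi$ factors through the fibre of $\Dd$ at $f(v)$. As $f(v)\in M^\Gamma$, this fibre is a $\Gamma$-module isomorphic to $D$. It follows that $\dim\Phi(\Dd^\Gamma)\le\dim D^\Gamma$.

Let $v'\in E$ and $c\in\C$. The vector field $\xi(x)=v'+c\,\eta(x)$ is $G_v$-invariant. Choose a polynomial $h$ which takes the value $1$ at $v$ and $0$ on $Gv\setminus\{v\}$, and whose differential vanishes on $Gv$. Then
\[
\theta=\frac1{|G_v|}\sum_{g\in G}g\cdot(h\xi)
\]
belongs to $\Dd^\Gamma$, and has the same value and differential at $v$ as $\xi$. So $\Phi(\theta)=(v',c\tr\eta)$. Hence $\Phi(\Dd^\Gamma)$ contains $E\oplus\C$, and $\dim D^\Gamma\geq\dim M^\Gamma+1$.
\end{proof}

\subsection{Results used in the proof}

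We will use the following four theorems.

\begin{enumerate}
\item[(I)] The manifold $\wX_R$ is contractible; the last cases are due to Bessis~\cite{Bes}. In particular $B(R)$ is torsion-free.

\item[(II)] Let $R$ be irreducible, and let $E$ be an eigenspace of some $w\in R$ which meets $X_R$. Then $\pi_1(E\cap X_R)\to\pi_1(X_R)$ is injective. Indeed, the inclusion identifies $B(C_R(w))$ with the centralizer of a root of the full twist in $B(R)$. This is~\cite[Theorem 12.4]{Bes} for well-generated groups, and part (C) of the main theorem of~\cite{Gar}, as formulated in Section 2.2 there, in general.

\item[(III)] Let $R$ be irreducible. Then $\Nn(R)/\C^\times R$ is cyclic, or isomorphic to $\mathfrak S_3$ or $\mathfrak A_4$. If it is nontrivial and $\dim V\ge4$, then either $R$ has type $D_4$ or $F_4$, or $R=G(m,e,n)$ and $\Nn(R)=\C^\times G(m,1,n)$. See~\cite[3.13]{BMM} and~\cite[Section 3]{MM}.

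\item[(IV)] If a finite $p$-group acts smoothly on a contractible manifold, then its fixed set is nonempty and has the $\F_p$-homology of a point. This is Smith's theorem~\cite[Chapter III]{Bre}.
\end{enumerate}

We also need an elementary property of some pure braid groups.

\begin{lemma}\label{lem:polyfree}
Suppose that each irreducible component of $R$ has rank at most $2$ or belongs to the series $G(m,e,n)$, including the symmetric groups. Then every nontrivial subgroup of $\pi_1(X_R)$ maps onto $\Z$.
\end{lemma}

\begin{proof}
The stated property holds for free groups, and it passes to subgroups and to extensions. So we may assume that $R$ is irreducible. In rank at most $2$, the space $X_R$ is $\C^\times$ or the product of $\C^\times$ and a punctured sphere. For symmetric groups, and for $G(m,e,n)$ with $e<m$, forgetting coordinates one at a time gives a tower of bundles whose fibres are punctured planes. For $G(m,m,n)$, the map $z\mapsto(z_i^m-z_n^m)_{i<n}$ is a bundle over the hyperplane complement of type $A_{n-1}$, whose fibres are smooth affine curves~\cite{Nak}. All these fibres are aspherical with free fundamental group, and the homotopy exact sequences give the result.
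\end{proof}

\subsection{Fixed points on the universal cover}

The next proof applies Smith's theorem to a normal subgroup and then uses induction on the dimension. This is the pattern of Fenchel's approach to the Nielsen realization problem for solvable groups~\cite{Fen}.

\begin{proposition}\label{prop:fixed}
For every finite subgroup $F$ of $\widetilde\Nn(R)$, the fixed set $\wX_R^F$ is nonempty.
\end{proposition}

\begin{proof}
We use induction on $\dim V$. If $R=1$, then $F$ acts linearly on $\wX_R=V$. So we may assume that $R$ and $F$ are both nontrivial.

Write $V=V^R\oplus V_1\oplus\dots\oplus V_k$ and $R=R_1\times\dots\times R_k$, with $R_i$ irreducible on $V_i$. Then $\wX_R=V^R\times\prod_i\wX_{R_i}$. The group $\Nn(R)$ permutes the $V_i$, and any lift of a product of maps $X_{R_i}\to X_{R_j}$ is a product of lifts. Suppose that $V\ne V_1$, and take one index $i$ in each $F$-orbit. By induction, the stabilizer of $i$ in $F$ fixes a point of $\wX_{R_i}$. The $F$-translates of these points, together with $0\in V^R$, are the coordinates of a point of $\wX_R^F$.

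Now let $R$ be irreducible on $V$. Let $F'$ be the normal subgroup of elements of $F$ lying over $\C^\times R$. By (I) we have $F\cap B(R)=1$. Hence $F'$ embeds in $\C^\times R/R\cong\C^\times$ and is cyclic. By (III), $F$ is solvable. Choose a minimal normal subgroup $A$ of $F$, taking it inside $F'$ if $F'\ne1$. Then $A$ is a $p$-group for some prime $p$. Its image $U$ in $\Nn(R)$ is nontrivial, so $E=V^U$ is a proper subspace of $V$.

By (I) and (IV), the set $Z=\wX_R^A$ is nonempty and connected, and $H_1(Z;\F_p)=0$. In particular $E$ meets $X_R$. By Lemma~\ref{lem:springer}, $E\cap X_R=X_{R'}$ for the reflection group $R'=C_R(U)$ on $E$. The group $A$ acts by deck transformations on the cover $\kappa^{-1}(X_{R'})\to X_{R'}$, so its fixed set $Z$ is a union of components of this cover. Thus $Z$ is a connected cover of $X_{R'}$, and its fundamental group is
\[
K=\ker\bigl(\pi_1(X_{R'})\to\pi_1(X_R)\bigr).
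\]

We claim that $K=1$. If $F'\neq1$, then $U$ is generated by an element $\zeta^{-1}w$ with $\zeta\in\C^\times$ and $w\in R$. So $E$ is an eigenspace of $w$, and (II) applies.

If $F'=1$, then $\Nn(R)\ne\C^\times R$. We check that $R'$ satisfies the hypothesis of Lemma~\ref{lem:polyfree}. By (III) there are three cases.
\begin{itemize}
\item If $\dim V\le3$, then $R'$ has rank at most $2$.
\item If $R$ has type $D_4$ or $F_4$, then $R'$ has rank at most $3$ and its order divides $1152$. The exceptional groups of rank $3$ have orders $120$, $336$, $648$, $1296$ and $2160$, so none of them occurs.
\item Otherwise $R$ and $U$ consist of monomial matrices. The space $E$ is then a direct sum of lines, at most one for each $U$-orbit of coordinates, and $R'$ permutes these lines. So $R'$ is a monomial reflection group, and its components belong to the series $G(m,e,n)$~\cite[Chapter 2]{LT}.
\end{itemize}
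If $K$ were nontrivial it would therefore map onto $\Z$, contradicting $H_1(Z;\F_p)=0$. This proves the claim.

Hence $Z$ is the universal cover of $X_{R'}$. As $A$ is normal, $F$ acts on $Z$. The image of $F$ in $\GL(V)$ normalizes $R$ and $U$, so it preserves $E$ and normalizes $R'$. Thus $F$ acts on $Z$ through a finite subgroup of $\widetilde\Nn(R')$, and has a fixed point by induction.
\end{proof}

\section{A criterion for splitting}\label{sec:crit}

We now apply Section~\ref{sec:fix} to the sequence~\eqref{eq:B}, first for finite complex reflection groups and then for Coxeter groups.

\subsection{Finite complex reflection groups}

We use the notation of Section~\ref{ss:complex}.

\begin{theorem}\label{thm:main}
Let $W$ be a finite complex reflection group, let $W_0$ be any reflection subgroup, and put $\Gamma=N_0/W_0$. The following conditions are equivalent:
\begin{enumerate}
\item the sequence~\eqref{eq:B} splits;
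\item each element of $\Gamma$ has a preimage of finite order in $\wB_0$;
\item $\Gamma$ has a fixed point on $X^0/W_0$;
\item $\dim M(W_0)^\Gamma=\dim D(W_0)^\Gamma$.
\end{enumerate}
Any two splittings of~\eqref{eq:B} are conjugate under $B_0$. A subgroup of $N_0$, and in particular a complement of $W_0$, lifts if and only if it fixes a vector of $X^0$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:deck}, $\wB_0$ acts on $\wX^0$. The subgroup $B_0$ acts freely, with quotient $X^0/W_0$. Clearly (1) implies (2). If (2) holds, then each element of $\Gamma$ has a fixed point on $X^0/W_0$, by Proposition~\ref{prop:fixed}. Proposition~\ref{prop:numerical} then gives (3), and also shows that (3) and (4) are equivalent. Assume (3), and let $z\in\wX^0$ lie over a fixed point. Then $\wB_0z=B_0z$, so the stabilizer of $z$ is a complement of $B_0$. This proves (1).

Let $F_1$ and $F_2$ be complements of $B_0$. By Proposition~\ref{prop:fixed} they fix points $z_1$ and $z_2$ of $\wX^0$. They are the full stabilizers of these points, because $B_0$ acts freely. The set $(X^0/W_0)^\Gamma$ is Zariski open in the vector space $M(W_0)^\Gamma$, so it contains a path from the image of $z_1$ to that of $z_2$. Lift this path starting at $z_1$. The lift ends at $bz_2$ for some $b\in B_0$, and by uniqueness of path lifting it is fixed pointwise by $F_1$. Hence $F_1=bF_2b^{-1}$.

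Finally, a subgroup $U\le N_0$ which lifts fixes a vector of $X^0$, by Proposition~\ref{prop:fixed}. Conversely, suppose that $U$ fixes $v\in X^0$, and choose $z\in\wX^0$ over $v$. Each element of $U$ has a unique lift fixing $z$, and these lifts form a group.
\end{proof}

\begin{remark}
Let $W$ be irreducible and $d=|Z(W)|$. A generator of $Z(W)$ has a fixed point on $X^0/W_0$ exactly when $d$ is regular for each irreducible component of $W_0$. Thus the theorem contains~\cite[Corollary 6.9]{GHM}.
\end{remark}

\subsection{Finite subgroups in the Coxeter case}

The retraction of Section~\ref{sec:cox} allows us to transfer the last assertion of Theorem~\ref{thm:main} to infinite Coxeter groups. The result is a converse to Theorem~\ref{thm:cox}.

\begin{theorem}\label{thm:finite}
Let $W$ be any Coxeter group and $W_0$ any reflection subgroup. A finite subgroup $U\le N_0$ lifts if and only if it is $W_0$-conjugate to a subgroup of $U_0$. In particular, if $N_0/W_0$ is finite, the complements of $W_0$ which lift are exactly the conjugates of $U_0$.
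\end{theorem}

\begin{proof}
The condition is sufficient by Theorem~\ref{thm:cox}. Suppose that $U$ lifts. By a theorem of Tits~\cite[Ch.~V, \S4, Exercise 2]{Bou}, we have $U\le yW_Jy^{-1}$ for some $y\in W$ and some finite standard parabolic subgroup $W_J$. After conjugating $U$ by an element of $W_0$, we may take $y\in Y$. Put $W_1=y^{-1}W_0y$, and let $\wB_1$ and $U_1$ be the corresponding groups. Conjugation by $\ul y$ identifies $\wB_1$ with $\wB_0$, and $U_0=yU_1y^{-1}$ by~\cite[Remark 3.7]{GHM}. So we may assume that $U\le W_J$.

Let $W_2$ be generated by $T\cap W_0\cap W_J$. It is normalized by $U$. Let $K_2$ and $\wB_2$ be the groups attached to the pair $(W_J,W_2)$. Apply Proposition~\ref{prop:retr} to the reflection subgroup $W_J$ of $W$. We obtain a homomorphism from $\pi^{-1}(W_J)$ to the Artin group of $W_J$, and by property (2) it maps $K_0$ into $K_2$. It induces a homomorphism $\pi^{-1}(U)/K_0\to\wB_2$ compatible with the projections to $W_J$. Hence $U$ lifts to $\wB_2$.

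By Theorem~\ref{thm:main}, in the reflection representation of $W_J$ the fixed space of $U$ lies in no reflecting hyperplane of $W_2$. This space is defined over the reals, so $U$ stabilizes a chamber of $W_2$. After conjugating $U$ by an element of $W_2\le W_0$, we may assume that this chamber contains the fundamental chamber of $W_J$. Then $N(u)\cap W_2=\emptyset$ for all $u\in U$. As $N(u)\subseteq T\cap W_J$, we get $N(u)\cap W_0=\emptyset$, that is, $U\le U_0$.
\end{proof}

\begin{example}
Finiteness cannot be dropped. Let $W$ have type $\widetilde A_2$ and let $W_0=\langle s\rangle$ with $s\in S$. Then $N_0=W_0\times U_0$, where $U_0$ is generated by a translation $u$ along the wall of $s$. The complement $\langle su\rangle$ is not conjugate to $U_0$, but it lifts because it is infinite cyclic. Since $\wB_0\cong\Z^2$, the uniqueness of splittings in Theorem~\ref{thm:main} also fails for this infinite group.
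\end{example}

\section{Examples and counter-examples}\label{sec:ex}

In this section we evaluate condition (3) of Theorem~\ref{thm:main}. We write $\mu_k$ for the group of $k$th roots of unity.

\subsection{Reflection subgroups of $G(m,e,n)$}

For a monomial matrix $g$, let $\nu(g)$ be the product of its nonzero entries. For $e\mid m$, the group $W=G(m,e,n)$ consists of the monomial matrices with nonzero entries in $\mu_m$ and with $\nu(g)\in\mu_{m/e}$. It is normal in $G(m,1,n)$. Up to conjugacy in $G(m,1,n)$, each reflection subgroup of $W$ is a block diagonal group
\[
W_0=G(m_1,e_1,n_1)\times\dots\times G(m_k,e_k,n_k),\qquad n_1+\dots+n_k=n,
\]
where $e_i\mid m_i\mid m$ and $m_i/e_i$ divides $m/e$; see~\cite{Tay}. Trivial blocks $G(1,1,1)$ are counted among the factors. Put
\[
r_i=m/m_i,\qquad g_i=\gcd(n_i,r_i),\qquad q_i=\gcd\bigl(\{e\}\cup\{g_j;\ j\ne i\}\bigr),\qquad
a_i=\gcd\Bigl(r_i,\frac{n_ir_i}{\gcd(q_i,r_i)}\Bigr).
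\]

\begin{proposition}\label{prop:monomial}
For $W$ and $W_0$ as above, the sequence~\eqref{eq:B} splits if and only if each $i$ satisfies at least one of the following conditions:
\begin{enumerate}
\item $r_ie_i$ divides $\lcm(g_i,q_i)$;
\item $e_i=m_i$, and $a_i$ divides $n_i-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $R_i=G(m_i,e_i,n_i)$. By conjugating transpositions, one sees that the normalizer of $R_i$ in $G(m,1,n_i)$ is $L_i=\mu_m\,G(m_i,1,n_i)$. We have $\nu(L_i)=\mu_{m/g_i}$. The normalizer of $W_0$ in $G(m,1,n)$ is generated by the $L_i$ and by permutation matrices exchanging equal blocks. Therefore the stabilizer in $N_0$ of the $i$th block acts on that block as
\[
L_i'=\{g\in L_i;\ \nu(g)\in\mu_{m/q_i}\},\qquad\text{and}\qquad \nu(L'_i)=\mu_{m/\lcm(g_i,q_i)}.
\]
The group $N_0$ permutes the factors of $X^0/W_0=\prod_iX_{R_i}/R_i$. So it has a fixed point if and only if each $L_i'$ has a fixed point on $X_{R_i}/R_i$.

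The $R_i$-orbit of $z\in X_{R_i}$ is determined by the set $\Omega=\{z_1^{m_i},\dots,z_{n_i}^{m_i}\}$ and the number $y=(z_1\cdots z_{n_i})^{m_i/e_i}$. The pairs $(\Omega,y)$ which occur are those with $|\Omega|=n_i$ and $y^{e_i}=\prod_{\omega\in\Omega}\omega$, subject to $y\ne0$ if $e_i<m_i$. Let $g=\zeta h$, with $\zeta\in\mu_m$ and $h\in G(m_i,1,n_i)$. Then $g$ sends $(\Omega,y)$ to $(\alpha\Omega,\beta y)$, where
\[
\alpha=\zeta^{m_i},\qquad\beta=\nu(g)^{m_i/e_i},\qquad\beta^{e_i}=\alpha^{n_i}.
\]
For given $\zeta$, we can choose $h$ with $g\in L_i'$ exactly when $\zeta^{n_i}$ lies in $\mu_{m/q_i}\mu_{m_i}=\mu_{m/\gcd(q_i,r_i)}$. So the values of $\alpha$ on $L'_i$ form the group $\mu_{a_i}$.

A fixed point with $y\ne0$ requires that $\beta=1$ on $L_i'$, which is condition (1). Conversely, (1) gives $\alpha^{n_i}=1$, and we may take $\Omega=\mu_{n_i}$. A fixed point with $y=0$ exists exactly when $e_i=m_i$ and some set of $n_i-1$ nonzero numbers is stable under $\mu_{a_i}$. This is condition (2).
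\end{proof}

The following special case contains both Proposition 5.1 and Example 6.6 of~\cite{GHM}, as far as the existence of a splitting is concerned.

\begin{corollary}
Let $W=G(m,1,n)$, and let $W_0$ be the parabolic subgroup $G(m,1,n_0)\times\mathfrak S_{n_1}\times\dots\times\mathfrak S_{n_k}$. Then~\eqref{eq:B} splits if and only if each of $n_1,\dots,n_k$ is congruent to $0$ or $1$ modulo $m$.
\end{corollary}

\begin{proof}
Every $q_i$ equals $1$, and the block $G(m,1,n_0)$ satisfies (1). For the other blocks $m_i=e_i=1$ and $a_i=r_i=m$, so the two conditions read $m\mid n_i$ and $m\mid n_i-1$.
\end{proof}

\begin{example}
Let $W=G(6,1,3)$ and $W_0=\mathfrak S_3$, so that $N_0=W_0\times\mu_6$. The subgroup $\mu_2$ fixes the orbit of $(1,0,-1)$, and $\mu_3=\langle\omega\rangle$ fixes the orbit of $(1,\omega,\omega^2)$. Thus~\eqref{eq:B} splits over each Sylow subgroup of $N_0/W_0$. By the corollary, it does not split.
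\end{example}

\subsection{Groups for which the sequence always splits}

We end by determining the finite groups for which, as for Coxeter groups, no condition on $W_0$ is needed.

\begin{theorem}
Let $W$ be an irreducible finite complex reflection group. The sequence~\eqref{eq:B} splits for every reflection subgroup $W_0$ if and only if $W$ is real, cyclic of prime order, or $G_{24}$.
\end{theorem}

\begin{proof}
The sequence splits trivially when $W_0=1$ or $W_0=W$. This covers the cyclic groups of prime order, and Theorem~\ref{thm:cox} covers the real groups.

Let $W=G_{24}=\{\pm1\}\times L$, where $L\cong\mathrm{PSL}_2(\F_7)$, and let $1\ne W_0\ne W$. The image $L_0$ of $W_0$ in $L$ has even order. It is a proper subgroup, since otherwise $W_0$ would contain $[W_0,W_0]=L$ and a reflection. As $L$ is simple, $N_L(L_0)$ lies in a maximal subgroup of even order, and such a subgroup is isomorphic to $\mathfrak S_4$. This subgroup acts faithfully on $\C^3$ with determinant $1$, hence as the rotation group of a cube. So $N_0$ lies in the real reflection group $\{\pm1\}\times\mathfrak S_4$ of type $B_3$. Condition (3) of Theorem~\ref{thm:main} depends only on $W_0$ and $N_0$, so it holds by the real case.

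Conversely, suppose that~\eqref{eq:B} always splits. Applying condition (3) to a cyclic group $W_0$ gives the following property, which is inherited by reflection subgroups of $W$.
\begin{itemize}
\item[$(*)$] If $s\in W$ is a reflection of prime order $p$, then the stabilizer in $W$ of the root line of $s$ acts on that line through $\mu_p$.
\end{itemize}
In particular $|Z(W)|$ divides every such $p$. This settles rank $1$.

Let $W=G(m,e,n)$ be non-real with $n\geq2$. Then $m\ge3$; let $\zeta$ generate $\mu_m$. If $n\ge3$, the element $\diag(\zeta,\zeta,\zeta^{-2},1,\dots,1)$ violates $(*)$ for the transposition $(1\,2)$. If $n=2$, then $e<m$, so $W$ contains diagonal reflections. The element $\diag(\zeta,\zeta^{-1})$ forces $m$ to be prime. But then $e=1$, and $|Z(W)|=m$ does not divide $2$.

The non-real exceptional groups whose centre is trivial or of prime order are $G_4$, $G_{12}$, $G_{24}$, $G_{25}$ and $G_{33}$; see the tables in~\cite{LT}. Property $(*)$ fails for $G_4$, whose centre has order $2$ and whose reflections have order $3$. It therefore fails for $G_{25}\supset G_4$. It also fails for $G_{33}\supset G(3,3,3)$.

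Finally let $W=G_{12}\cong\GL_2(\F_3)$. Its reflections are the twelve non-central involutions, and they form one conjugacy class. A Sylow $2$-subgroup $Q$ is semidihedral of order $16$ and has index $3$. The involutions of $Q$ generate a dihedral reflection subgroup $W_0$ of order $8$. This subgroup is normal in $Q$ but not in $W$, so $N_0=Q$. As $Q\setminus W_0$ contains no involution, even~\eqref{eq:W} does not split.
\end{proof}

\end{document}
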